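\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\frk}{\operatorname{flat-rk}}
\newcommand{\ark}{\operatorname{alg-rk}}
\newcommand{\lrk}{\operatorname{lim-rk}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cd}{\operatorname{cd}_{\mathbb Q}}
\newcommand{\CAT}[1]{\mathsf{CAT}(#1)}
\newcommand{\ulim}{\lim\nolimits_\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
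\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Flat rank of groups acting properly on buildings and $\CAT0$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a totally disconnected, locally compact group. We prove that $\frk(G)\le\rk(X)$ whenever $G$ acts properly on a proper, cocompact $\CAT0$-space $X$, and that $\frk(G)\le\ark(W)$ whenever $G$ acts properly on a building with Weyl group $W$. Here $\rk(X)$ is the largest dimension of a flat in $X$, and $\ark(W)$ is the largest rank of a free abelian subgroup of $W$. The action need not be transitive or cocompact. Both bounds come from a flat torus theorem for flat subgroups, which holds in a limit of the given action. The second bound is attained by every closed Weyl-transitive group of a thick, locally finite building. We also exhibit groups of asymptotic dimension one which act properly only on buildings of large algebraic rank.

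\medskip
\noindent\textbf{Keywords:} totally disconnected group, flat rank, tidy subgroup, building, $\CAT0$-space, ultralimit.
\end{abstract}

\section*{Introduction}

A totally disconnected, locally compact group has in general no Lie algebra. The structure theory begun by Willis \cite{W94} supplies a replacement for part of the missing linear algebra. The scale function stands in for eigenvalues, and the flat subgroups of \cite{W04} stand in for split tori. These objects are defined through the topological group alone, and it is a basic problem to recognize them in a space on which the group acts. For highly transitive groups of automorphisms of buildings, this problem was taken up in \cite{BRW,BPR,Bis}.

This paper is concerned with the \textbf{flat rank}. A compact open subgroup $U$ of $G$ is \textbf{tidy} for $g\in G$ if it makes the index $|gUg^{-1}:gUg^{-1}\cap U|$ as small as possible. A subgroup $H$ is \textbf{flat} if a single $U$ is tidy for all its elements. The normalizer $H(1)$ of $U$ in $H$ is then normal in $H$, the quotient is free abelian, and $\frk(G)$ is the supremum of the ranks of these quotients.

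Baumgartner, R\'emy and Willis \cite{BRW} proved that $\frk(G)\le\rk(|W|_0)$ if $G$ is a closed Weyl-transitive group of automorphisms of a locally finite building with Weyl group $W$ and Davis complex $|W|_0$. Their argument bounds $\frk(G)$ by the rank of a proper, cocompact $\CAT0$-space $X$, provided that $x\mapsto G_x$ embeds $X$ quasi-isometrically in the space of compact open subgroups of $G$. They also proved $\ark(W)\le\frk(G)$ for completions of groups with a locally finite twin root datum. Caprace and Haglund \cite{CH} then showed that $\rk(|W|_0)=\ark(W)$. We know of two further upper bounds. Hyperbolic groups have flat rank at most $1$ \cite{BMW}. If all compact open subgroups of $G$ have compact normalizers, then $\frk(G)$ is at most the rational discrete cohomological dimension $\cd(G)$ \cite{CW}; see also \cite{CMW}. General proper actions on $\CAT0$-spaces were studied by Reid \cite{Reid}, who treats cyclic subgroups and leaves flat subgroups for later work.

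The hypothesis of \cite{BRW} forces $H(1)$ to have bounded orbits, so that the orbits of $H$ are quasi-flats. For a general proper action this fails: $H(1)$ may contain discrete free groups, and $H$ need not contain any quasi-flat of dimension $2$. Our main result is that the upper bound holds nevertheless.

In its statement, a \textbf{limit} of $X$ is an iterated ultralimit of $X$ with moving base points and without rescaling, and $\lrk(X)$ is the supremum of the ranks of the limits of $X$. Precise definitions are in Subsection~\ref{ss:limits}.

\begin{thmA}
Let $G$ be a totally disconnected, locally compact group acting properly on a complete $\CAT0$-space $X$. Suppose that $X$ has at most exponential growth, or that all elements of $G$ are semisimple. Let $H\le G$ be flat, of finite flat rank $n$.
\begin{itemize}
\item[\rm(i)] Some limit of the action of $H$ preserves a closed convex subspace $\R^n\times Y$ and its splitting. The action on $\R^n$ has kernel $H(1)$, and its image is a lattice of translations.
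\item[\rm(ii)] We have $\frk(G)\le\lrk(X)$.
\item[\rm(iii)] If $n=\lrk(X)$, then $Y$ can be taken to be a point, and $H(1)$ is the set of elements of $H$ of translation length $0$ on $X$.
\end{itemize}
Consequently, $\frk(G)\le\rk(X)$ for every proper action on a proper, cocompact $\CAT0$-space $X$, and $\frk(G)\le\ark(W)$ for every proper action by automorphisms on a building with finitely generated Weyl group $W$.
\end{thmA}

The last inequality applies to every closed subgroup of the automorphism group of a locally finite building. It also applies to buildings which are not locally finite.

The proof has two parts. Each root of $H$ comes with an increasing chain of compact subgroups, whose fixed point sets leave every bounded set at linear speed. Averaging the distances to these sets gives a convex function which $H$ preserves up to additive constants (Proposition~\ref{prop:roots}). We then show that $n$ independent functions of this kind split off a factor $\R^n$ in a limit. This is Theorem~\ref{thm:split}, which we call the Splitting Theorem. Both parts have antecedents. Nested fixed point sets are attached to a single hyperbolic element in \cite{Reid}. Convex functions invariant up to constants are used by Adams and Ballmann \cite{AdB}. Our induction is modelled on the iterated transverse spaces of Leeb \cite{Leeb}, Caprace \cite{Cap} and Caprace--Monod \cite{CM}.

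Our second result is a lower bound which requires no root datum.

\begin{thmB}
Let $G$ be a closed Weyl-transitive group of automorphisms of a thick, locally finite building with Weyl group $W$. Every abelian subgroup $A$ of $W$ has a subgroup of finite index which lifts to a flat subgroup of $G$ of flat rank $\rank_\Z(A)$. Consequently $\frk(G)=\ark(W)$, and $\frk(L)\le\frk(G)$ for every closed subgroup $L$ of $G$.
\end{thmB}

The equality $\frk(G)=\ark(W)$ can also be assembled from \cite{BRW,CH}, Ciobotaru's flat closing theorem \cite{Cio} and the flatness criterion of Shalom and Willis \cite{SW}. Our direct argument lifts a prescribed abelian subgroup and names a tidy subgroup for the lift. The assertion about closed subgroups rests on Theorem~A, and it is false for general $G$ (Example~\ref{ex:monotone}).

The third result shows that the flats provided by Theorem~A cannot be found in the coarse geometry of the group.

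\begin{thmC}
For every $n\ge2$ there is a compactly generated, totally disconnected, locally compact group $L_n$ of asymptotic dimension $1$ and flat rank $n$, such that the least value of $\ark(W)$ among buildings with a proper $L_n$-action is $n+1$.
\end{thmC}

Our arguments use convexity in an essential way. They therefore leave open the following question, whose hyperbolic case is answered in \cite{BMW}.

\begin{question}
Suppose that $G$ is compactly generated and merely quasi-isometric to a proper, cocompact $\CAT0$-space $X$. Is $\frk(G)\le\rk(X)$?
\end{question}

\textsc{Organization of the paper.} Section~\ref{sec:prelim} collects what we need on limits of $\CAT0$-spaces, on buildings and on flat subgroups. Theorem~A is proved in Section~\ref{sec:upper} and Theorem~B in Section~\ref{sec:lower}. Section~\ref{sec:examples} contains the proof of Theorem~C, and examples which explain the form of Theorem~A.

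\section{$\CAT0$-spaces, buildings and flat groups}\label{sec:prelim}

\subsection{$\CAT0$-spaces and their limits}\label{ss:limits}

All $\CAT0$-spaces are complete and non-empty, and all actions on them are isometric. We use the following facts from \cite[II.2]{BH} freely. The metric is convex, and so is the distance to a closed convex set. The projection to such a set is $1$-Lipschitz. A group with a bounded orbit has a non-empty, closed, convex set of fixed points.

The \textbf{rank} $\rk(X)$ is the supremum of the dimensions of isometrically embedded Euclidean spaces in $X$. The \textbf{translation length} of an isometry $h$ is
\[
|h|=\lim_{j\to\infty} d(x,h^jx)/j=\inf_{j\ge1}d(x,h^jx)/j ,
\]
which does not depend on $x$. An isometry is \textbf{semisimple} if it has a fixed point or an axis. The space $X$ is \textbf{proper} if its closed balls are compact, and \textbf{cocompact} if its full isometry group acts cocompactly.

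An action of a locally compact group $G$ on $X$ is \textbf{proper} if a subset $\Omega\subseteq G$ is relatively compact exactly when $\Omega x$ is bounded, for one and hence every $x\in X$. Continuity will not be needed. Closed subgroups of the isometry group of a proper space act properly.

We say that $X$ has \textbf{at most exponential growth} if there are $x_0\in X$ and $r,\kappa>0$ such that, for every $R\ge0$, the closed ball of radius $R$ about $x_0$ is covered by at most $e^{\kappa(R+1)}$ sets of diameter at most $r$.

Fix a non-principal ultrafilter $\omega$ on the positive integers. Given a sequence $(x_k)_{k\ge1}$ in $X$, the \textbf{ultralimit} $\ulim(X,x_k)$ consists of the sequences $(z_k)$ with $d(z_k,x_k)$ bounded. The distance is $\ulim d(z_k,z_k')$, and sequences at distance $0$ are identified. This is again a complete $\CAT0$-space \cite[I.5.53, II.3.10]{BH}, and its geodesic segments are ultralimits of geodesic segments.

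Suppose that a group $H$ acts on $X$ and that, for some $x_0\in X$,
\begin{equation}\label{eq:admissible}
\limsup_{k\to\infty}d(x_k,hx_k)\le d(x_0,hx_0)\qquad\text{for all }h\in H .
\end{equation}
Then $H$ acts on $\ulim(X,x_k)$ by $h(z_k)=(hz_k)$.

\begin{definition}
A \textbf{limit} of $X$ is a space obtained from $X$ by forming ultralimits finitely many times. We write $\lrk(X)$ for the supremum of the ranks of the limits of $X$. A \textbf{limit of an action} is an action obtained in the same way, using at each step a sequence which satisfies \eqref{eq:admissible}.
\end{definition}

\begin{lemma}\label{lem:cocompact}
A proper, cocompact $\CAT0$-space $X$ has at most exponential growth, and all its limits are isometric to $X$.
\end{lemma}

\begin{proof}
By properness and cocompactness there is $N$ such that every closed ball of radius $2$ is covered by $N$ closed balls of radius $1$. Since $X$ is geodesic, induction shows that a closed ball of radius $m$ is covered by $N^{m-1}$ of them. For the second claim, move the points $x_k$ into a fixed compact set by isometries. This identifies $\ulim(X,x_k)$ with the ultralimit for a constant base point, which is $X$ because $X$ is proper.
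\end{proof}

\subsection{Buildings and their limits}

Let $(W,S)$ be a Coxeter system, always with $S$ finite. Let $\cC$ be a building of type $(W,S)$ with $W$-distance $\delta$ \cite[Definition 5.1]{AB}. It is \textbf{locally finite} if its panels are finite, and \textbf{thick} if they have at least three chambers. The \textbf{algebraic rank} $\ark(W)$ is the largest rank of a free abelian subgroup of $W$.

The Davis realization $|\cC|_0$ is a complete $\CAT0$-space \cite[Chapter 12]{AB}. Its points are classes $[c,y]$, with $c\in\cC$ and $y$ in a compact model chamber. Apartments are isometrically embedded copies of $|W|_0$, so that
\begin{equation}\label{eq:davis}
d\bigl([c,y],[c',y']\bigr)=d_{|W|_0}\bigl([1,y],[\delta(c,c'),y']\bigr).
\end{equation}
As $W$ acts properly on $|W|_0$, a set of chambers is bounded in $|\cC|_0$ if and only if it is bounded for the gallery distance.

Automorphisms of $\cC$ are allowed to permute the types. They induce cellular isometries of $|\cC|_0$, which has finitely many shapes of cells, and so they are semisimple \cite[Theorem A]{Bri}. An action on $\cC$ is called proper if the action on $|\cC|_0$ is. If $\cC$ is locally finite, then every group of automorphisms which is closed in the permutation topology is totally disconnected and locally compact, and acts properly.

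\begin{lemma}\label{lem:building}
Every limit of $|\cC|_0$ is the Davis realization of a building of type $(W,S)$. Hence $\lrk(|\cC|_0)=\ark(W)$.
\end{lemma}

\begin{proof}
It suffices to treat one ultralimit, with base points $x_k$ lying in chambers $c_k$. Let $\cC'$ be the set of sequences of chambers $(e_k)$ at bounded gallery distance from $(c_k)$, modulo equality $\omega$-almost everywhere. For two such sequences $\delta(e_k,e_k')$ takes finitely many values, so it has an $\omega$-almost sure value. This defines a $W$-distance on $\cC'$. The axioms of a building hold because they hold term by term.

By \eqref{eq:davis}, the rule $[(e_k),y]\mapsto([e_k,y])$ defines an isometric embedding of $|\cC'|_0$ in the ultralimit. It is onto, since $([e_k,y_k])$ equals $([e_k,y])$ for $y=\ulim y_k$. The last claim follows from the theorem of Caprace and Haglund \cite{CH} that the Davis realization of any building of type $(W,S)$ has rank $\ark(W)$.
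\end{proof}

\subsection{Flat subgroups and their roots}

Let $G$ be a totally disconnected, locally compact group. By M\"oller's criterion \cite[Corollary 3.5]{Mol}, a compact open subgroup $U$ is tidy for $g$ if and only if
\begin{equation}\label{eq:moller}
|U:U\cap g^kUg^{-k}|=|U:U\cap gUg^{-1}|^k\qquad\text{for all }k\ge1 .
\end{equation}
We need the following results of Willis \cite[Theorem 4.15 and Section 6]{W04}; see also \cite{CaW,W25}.

\begin{theorem}[Willis]\label{thm:willis}
Let $H\le G$ be flat and let $U$ be tidy for $H$.
\begin{enumerate}
\item The normalizer $H(1)$ of $U$ in $H$ consists of the elements of $H$ which normalize some compact open subgroup of $G$. It is normal in $H$, and $H/H(1)$ is free abelian.
\item If $H$ is finitely generated, then $U=U_0U_1\cdots U_q$, where each $U_j$ is an intersection of $H$-conjugates of $U$ and $U_0$ is normalized by $H$. For $j\ge1$ the set $\bigcup_{h\in H}hU_jh^{-1}$ is closed, and there is an epimorphism $\rho_j\colon H\to\Z$ such that $hU_jh^{-1}$ properly contains, equals, or is properly contained in $U_j$ according as $\rho_j(h)$ is positive, zero or negative.
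\end{enumerate}
\end{theorem}

The rank of $H/H(1)$ is the \textbf{flat rank} of the flat subgroup $H$, and the $\rho_j$ are its \textbf{roots}. A subgroup $H_0$ of $H$ is flat with $H_0(1)=H_0\cap H(1)$. Thus flat subgroups of finite flat rank suffice to compute $\frk(G)$. We use the theorem in the following form.

\begin{lemma}\label{lem:chains}
Let $H\le G$ be flat of finite flat rank $n$, and let $U$ be tidy for $H$. Then $\Hom(H/H(1),\R)$ has a basis of epimorphisms $\rho\colon H\to\Z$, each of which admits an increasing chain $(K_m)_{m\in\Z}$ of compact subgroups of $G$ and an integer $m_0$ with
\[
hK_mh^{-1}=K_{m+\rho(h)}\quad(h\in H),\qquad |K_m:K_m\cap U|\ge2^{m-m_0}\quad(m\ge m_0).
\]
\end{lemma}

\begin{proof}
Choose a finitely generated subgroup $H_0$ with $H=H_0H(1)$ and apply Theorem~\ref{thm:willis} to $H_0$. The normal subgroup $H(1)$ normalizes every $H$-conjugate of $U$, hence every $U_j$. So $\rho_j$ vanishes on $H_0(1)$ and extends to an epimorphism on $H$ which vanishes on $H(1)$. Part~2 of the theorem then holds for $H$ as well.

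An element killed by all $\rho_j$ normalizes all $U_j$, and therefore $U$. Hence $(\rho_1,\dots,\rho_q)$ embeds $H/H(1)\cong\Z^n$ in $\Z^q$, and some $n$ of the roots form a basis of $\Hom(H/H(1),\R)$.

For $\rho=\rho_j$ put $K_m=hU_jh^{-1}$, where $\rho(h)=m$. This chain is well defined and strictly increasing, and its union $K$ is closed. The compact group $K\cap U$ is the increasing union of the closed subgroups $K_m\cap U$. By Baire's theorem one of these has finite index, and so $K\cap U\le K_{m_0}$ for some $m_0$. For $m\ge m_0$ we get $|K_m:K_m\cap U|\ge|K_m:K_{m_0}|\ge2^{m-m_0}$.
\end{proof}

\section{Rank of limits as an upper bound}\label{sec:upper}

This section is devoted to Theorem~A. The link between roots and flats is the following notion.

\begin{definition}
Let a group $H$ act on a $\CAT0$-space $X$. A homomorphism $\chi\colon H\to\R$ is a \textbf{convex character} of the action if there is a convex Lipschitz function $f\colon X\to\R$ with
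\[
f(hx)=f(x)+\chi(h)\qquad\text{for all }h\in H,\ x\in X .
\]
We then say that $f$ \textbf{affords} $\chi$.
\end{definition}

\subsection{Consequences of properness}

The next proposition is the only step which uses the hypotheses on the action.

\begin{proposition}\label{prop:roots}
Let $G$, $X$ and $H$ be as in Theorem~A, and let $\rho$ be as in Lemma~\ref{lem:chains}. Then $-\rho$ is a convex character of the action of $H$ on $X$.
\end{proposition}

\begin{proof}
Let $C_m$ be the fixed point set of $K_m$. These sets are non-empty, closed and convex. They decrease with $m$, and $hC_m=C_{m+\rho(h)}$. Fix $x_0\in X$ and put $D_m=d(x_0,C_m)$. Then $K_mx_0$ lies in the closed ball of radius $2D_m$ about $x_0$. We claim that
\begin{equation}\label{eq:escape}
\liminf_{m\to\infty}D_m/m>0 .
\end{equation}
The claim does not depend on the choice of $x_0$.

Suppose first that $X$ has at most exponential growth, with data $x_0,r,\kappa$. The set $\Omega=\{g\in G: d(x_0,gx_0)\le r\}$ is relatively compact, so it is covered by finitely many left cosets of $U$, say $N$. If $gx_0$ and $g'x_0$ lie in a common set of diameter at most $r$, then $g'\in g\Omega$. Hence $K_m$ is covered by at most $Ne^{\kappa(2D_m+1)}$ left cosets of $U$. For $m\ge m_0$ this gives
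\[
2^{m-m_0}\le|K_m:K_m\cap U|\le Ne^{\kappa(2D_m+1)},
\]
and \eqref{eq:escape} follows.

Suppose next that all elements of $G$ are semisimple. If $D_m$ were bounded, then $\bigcup_mK_m$ would be relatively compact and the indices $|K_m:K_m\cap U|$ would be bounded. Thus $D_m\to\infty$. Choose $h\in H$ with $\rho(h)=1$. Since $D_m=d(h^{-m}x_0,C_0)$, the element $h$ has no fixed point. Let $\gamma$ be an axis, parametrized so that $h^{-1}\gamma(t)=\gamma(t+|h|)$, and take $x_0=\gamma(0)$. The function $t\mapsto d(\gamma(t),C_0)$ is convex and unbounded on $[0,\infty)$, so it grows at least linearly. Its value at $m|h|$ is $D_m$, which proves \eqref{eq:escape} in this case too.

Now define
\[
f_k(x)=\frac1k\sum_{m=1}^k\bigl(d(x,C_m)-D_m\bigr),\qquad f(x)=\ulim f_k(x).
\]
Each $f_k$ is convex and $1$-Lipschitz and vanishes at $x_0$. Hence $f$ is finite, convex and $1$-Lipschitz. If $\rho(h)=0$, then $f(hx)=f(x)$. If $\rho(h)=1$, then $d(hx,C_m)=d(x,C_{m-1})$, and the sum telescopes:
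\[
f_k(hx)-f_k(x)=\frac{d(x,C_0)-d(x,C_k)}{k}.
\]
So $f(hx)=f(x)-\theta$, where $\theta=\ulim D_k/k$. This number is finite because $f$ is, and it is positive by \eqref{eq:escape}. Elements of these two kinds generate $H$, and therefore $f/\theta$ affords $-\rho$.
\end{proof}

\subsection{Splitting in the limit}

In this subsection $H$ is an abstract group acting on a $\CAT0$-space $X$. We first note two things which survive the passage to a limit.

\begin{lemma}\label{lem:survive}
A convex character of an action is a convex character of each of its limits. Translation lengths are the same in an action and in its limits.
\end{lemma}

\begin{proof}
Let $(x_k)$ satisfy \eqref{eq:admissible}, and let $x'=(x_k)$ be the base point of the ultralimit. If $f$ affords $\chi$, then so does the convex Lipschitz function $(z_k)\mapsto\ulim\bigl(f(z_k)-f(x_k)\bigr)$. If $h$ has translation length $|h|$ on $X$, then $j|h|\le d(x',h^jx')\le d(x_0,h^jx_0)$ for all $j\ge1$. This gives the second claim.
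\end{proof}

\begin{theorem}[Splitting Theorem]\label{thm:split}
Let $\chi_1,\dots,\chi_n$ be linearly independent convex characters of the action of $H$ on $X$. Then some limit of this action preserves a closed convex subspace $\R^n\times Y$, on which it has the form
\[
h(v,y)=(v+\tau(h),hy).
\]
The coordinates of the homomorphism $\tau\colon H\to\R^n$ have the same linear span as $\chi_1,\dots,\chi_n$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\R^{n-1}\times Y\subseteq X'$ and $\tau$ be given by the theorem for $\chi_1,\dots,\chi_{n-1}$. By Lemma~\ref{lem:survive} there is a convex function $f$ on $\R^{n-1}\times Y$, say $\Lambda$-Lipschitz, which affords $\chi_n$. We use it to construct a convex character of the action on $Y$.

Fix $y_0\in Y$. The convex function $f(\cdot,y_0)$ has a subgradient $\xi\in\R^{n-1}$ at $0$; that is, $f(v,y_0)\ge f(0,y_0)+\langle\xi,v\rangle$ for all $v$. Put
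\[
\bar f(y)=\inf_{v\in\R^{n-1}}\bigl(f(v,y)-\langle\xi,v\rangle\bigr).
\]
This is an infimum of $\Lambda$-Lipschitz functions of $y$, and it is finite at $y_0$. So $\bar f$ is finite and $\Lambda$-Lipschitz. It is also convex. Indeed, $f(v,y)-\langle\xi,v\rangle$ is convex on the product, and a geodesic between two near-minimizers $(v,y)$ and $(v',y')$ projects to the linearly parametrized geodesic from $y$ to $y'$. Substituting $v+\tau(h)$ for $v$, we obtain
\[
\bar f(hy)=\bar f(y)+\chi(h),\qquad\text{where }\chi=\chi_n-\langle\xi,\tau\rangle .
\]
By linear independence, $\chi\ne0$.

Lemma~\ref{lem:line} below now provides a sequence $(y_k)$ satisfying \eqref{eq:admissible} in $Y$, and an invariant closed convex subspace $\R\times Z$ of $Y'=\ulim(Y,y_k)$. On its first factor $H$ translates by a non-zero multiple of $\chi$. The points $x_k=(0,y_k)$ satisfy \eqref{eq:admissible} in $X'$, because $d(x_k,hx_k)^2=\|\tau(h)\|^2+d(y_k,hy_k)^2$. The ultralimit $\ulim(X',x_k)$ contains $\R^{n-1}\times Y'$, and hence $\R^{n-1}\times\R\times Z$, as an invariant closed convex subspace. The coordinates of $\tau$ together with $\chi$ span the required space.
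\end{proof}

It remains to split off a single line.

\begin{lemma}\label{lem:line}
Let $\chi\neq0$ be a convex character of an action of $H$ on a $\CAT0$-space $Y$. Then there are a sequence $(y_k)$ satisfying \eqref{eq:admissible}, a number $\sigma>0$, and an invariant closed convex subspace $\R\times Z$ of $\ulim(Y,y_k)$ on which $h(s,z)=(s-\sigma\chi(h),hz)$.
\end{lemma}

\begin{proof}
Let $f$ afford $\chi$, with Lipschitz constant $\Lambda$, and fix $y_0\in Y$.

\smallskip
\textit{Step 1: distances to sublevel sets.} As $\chi\ne0$, the closed convex sets $B_t=\{y: f(y)\le-t\}$ are non-empty for all $t\in\R$. They satisfy $hB_t=B_{t-\chi(h)}$. For $y\in Y$ put $u_y(t)=d(y,B_t)$, and let $u=u_{y_0}$. Each $u_y$ is non-decreasing. It is convex, because $f$ and $d(y,\cdot)$ are convex along the geodesic joining the projections of $y$ to $B_t$ and $B_{t'}$.

We have $u(t)\ge(t+f(y_0))/\Lambda$. On the other hand, if $\chi(g)<0$, then the point $g^jy_0$ shows that $u\bigl(j|\chi(g)|-f(y_0)\bigr)\le j\,d(y_0,gy_0)$ for $j\ge1$. Hence $\sigma=\lim_{t\to\infty}u(t)/t$ exists and lies in $(0,\infty)$.

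Let $(z_k)$ be a sequence with $d(y_0,z_k)/k\to0$. Then
\begin{equation}\label{eq:slope}
u_{z_k}(k+c)-u_{z_k}(k)\longrightarrow\sigma c\qquad\text{for every }c\in\R .
\end{equation}
To see this, let $c\neq0$ and let $k$ be large. By convexity, the difference quotient of $u_{z_k}$ between $k$ and $k+c$ lies between its difference quotients over $[0,k/2]$ and over $[2k,3k]$. Both of these tend to $\sigma$, since $|u_{z_k}-u|\le d(y_0,z_k)$.

\smallskip
\textit{Step 2: projections to sublevel sets.} Let $p_t$ be the projection of $y_0$ to $B_t$. If $t'\ge t$, then $p_{t'}\in B_t$. The angle property of projections \cite[II.2.4]{BH} gives
\[
d(p_t,p_{t'})^2\le u(t')^2-u(t)^2 .
\]
With \eqref{eq:slope} this yields $d(p_k,p_{k+c})=O(\sqrt k)$ for each fixed $c$. The point $hp_k$ is the projection of $hy_0$ to $B_{k-\chi(h)}$, so it lies within $d(y_0,hy_0)$ of $p_{k-\chi(h)}$. Therefore $d(p_k,hp_k)=O(\sqrt k)$ for each fixed $h\in H$.

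\smallskip
\textit{Step 3: the line.} Let $\gamma_k\colon[0,u(k)]\to Y$ be the geodesic from $y_0$ to $p_k$. For fixed $s\in\R$ and large $k$, the point $\gamma_k(k^{1/4}+s)$ is defined; for the remaining $k$ we replace it by $y_0$. Convexity of the metric, applied to $\gamma_k$ and $h\gamma_k$, gives for large $k$
\[
d\bigl(\gamma_k(k^{1/4}+s),h\gamma_k(k^{1/4}+s)\bigr)\le d(y_0,hy_0)+\frac{k^{1/4}+s}{u(k)}\,d(p_k,hp_k).
\]
The last term is $O(k^{-1/4})$. So the points $y_k=\gamma_k(k^{1/4})$ satisfy \eqref{eq:admissible}, and $H$ acts on $Y'=\ulim(Y,y_k)$. Moreover $\lambda(s)=\bigl(\gamma_k(k^{1/4}+s)\bigr)_k$ is a geodesic line in $Y'$, with $d(\lambda(s),h\lambda(s))\le d(y_0,hy_0)$ for all $s$.

The union of the lines parallel to $\lambda$ is convex and splits as $\R\times Z$, with $\lambda(s)=(s,z_0)$ \cite[II.2.14]{BH}. It is closed because $Y'$ is complete. The group $H$ permutes these lines and preserves their orientation. It therefore acts by $h(s,z)=(s+\beta(h),hz)$ for some homomorphism $\beta\colon H\to\R$ \cite[I.5.3]{BH}.

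\smallskip
\textit{Step 4: the translation character.} Define a $1$-Lipschitz function on $Y'$ by
\[
b\bigl((z_k)\bigr)=\ulim\bigl(d(z_k,B_k)-d(y_k,B_k)\bigr).
\]
Since $d(\gamma_k(t),B_k)=u(k)-t$, we have $b(\lambda(s))=-s$. Since $d(hy_k,B_k)=u_{y_k}(k+\chi(h))$, formula \eqref{eq:slope} gives $b(h\lambda(0))=\sigma\chi(h)$. Comparing $b$ at $h\lambda(0)=(\beta(h),hz_0)$ and at $\lambda(s)$, we find
\[
\bigl(s+\sigma\chi(h)\bigr)^2\le\bigl(s-\beta(h)\bigr)^2+d(z_0,hz_0)^2\qquad\text{for all }s\in\R .
\]
The terms linear in $s$ must agree, so $\beta(h)=-\sigma\chi(h)$.
\end{proof}

\subsection{Consequences of the Splitting Theorem}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{lem:chains} and Proposition~\ref{prop:roots}, the space $\Hom(H/H(1),\R)$ has a basis of convex characters. Apply the Splitting Theorem to this basis, obtaining $\R^n\times Y\subseteq X'$ and $\tau$. The coordinates of $\tau$ again form a basis of $\Hom(H/H(1),\R)$. Hence $\tau$ has kernel $H(1)$, and its image is a lattice. This proves (i). As $X'$ contains an $n$-flat, we have $n\le\lrk(X)$, which proves (ii).

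Suppose that $n=\lrk(X)$. If $Y$ were unbounded, we could choose midpoints $y_k$ of segments in $Y$ whose lengths tend to infinity. Then $\ulim(X',(0,y_k))$ would contain an $(n+1)$-flat. So $Y$ is bounded, and $H$ fixes a point $y\in Y$. The flat $\R^n\times\{y\}$ is invariant, and Lemma~\ref{lem:survive} shows that the translation length of $h$ on $X$ is $\|\tau(h)\|$. This proves (iii).

For a proper, cocompact space, the inequality $\frk(G)\le\rk(X)$ follows from (ii) and Lemma~\ref{lem:cocompact}. For a building, all automorphisms are semisimple, so $\frk(G)\le\ark(W)$ follows from (ii) and Lemma~\ref{lem:building}.
\end{proof}

The next inequality was proved in \cite[Theorem B]{CMW} for Weyl-transitive groups.

\begin{corollary}
Let $G$ be a closed, cocompact group of type-preserving automorphisms of a locally finite building. Then $\frk(G)\le\cd(G)$.
\end{corollary}

\begin{proof}
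For such groups $\ark(W)\le\cd(W)=\cd(G)$ by \cite{CMW}. Now apply Theorem~A.
\end{proof}

\section{Algebraic rank as the exact value}\label{sec:lower}

In this section we prove Theorem~B. Let $\cC$ be a thick, locally finite building of type $(W,S)$, let $G$ be a closed group of automorphisms, and let $G^\circ$ be its open subgroup of type-preserving elements. We assume that $G$ is \textbf{Weyl-transitive}: for each $w\in W$, the group $G^\circ$ is transitive on the pairs $(c,c')$ with $\delta(c,c')=w$. (The term used in \cite{BRW} is $\delta$-$2$-transitive.) We identify one apartment with the Coxeter complex, so that $W$ acts on it. Note that $G$ is not assumed to induce this action.

\begin{theorem}\label{thm:lift}
Let $A\le W$ be abelian. There are a subgroup $A'$ of finite index in $A$ and a chamber $c$ of the apartment with the following properties. Let $\widetilde A$ be the group of elements of $G^\circ$ which agree on the set $A'c$ with an element of $A'$.
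\begin{enumerate}
\item The natural map $\widetilde A\to A'$ is onto, with compact kernel.
\item The stabilizer $G^\circ_c$ is tidy for $\widetilde A$, and $\widetilde A$ has flat rank $\rank_\Z(A)$.
\end{enumerate}
\end{theorem}

Theorem~B follows at once. Indeed, Theorem~\ref{thm:lift} gives $\ark(W)\le\frk(G)$, while Theorem~A gives $\frk(L)\le\ark(W)$ for every closed subgroup $L$ of $G$, including $G$ itself.

We reduce Theorem~\ref{thm:lift} to a statement about Coxeter groups. The idea of enclosing a piece of a flat between two chambers comes from \cite[Subsection 2.3]{BRW}. The deduction of tidiness from straight galleries follows \cite{BPR}.

\begin{lemma}\label{lem:interval}
There are a free abelian subgroup $A'$ of finite index in $A$ and a chamber $c$ such that the following hold.
\begin{enumerate}
\item For $a\in A'$ and $k\ge1$, any concatenation of minimal galleries from $a^ic$ to $a^{i+1}c$, for $0\le i<k$, is minimal.
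\item For every finite $\Omega\subseteq A'$ there are chambers $e,e'$ of the apartment such that each chamber of $\Omega c$ lies on a minimal gallery from $e$ to $e'$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Take $A'$ and $c$ from the lemma, and let $a\in A'$. For a finite set $\Omega\subseteq A'$ containing $1$, let $G(\Omega)$ be the compact set of elements of $G^\circ$ which agree with $a$ on $\Omega c$. Choose $e,e'$ as in the lemma. By Weyl-transitivity, some $g\in G^\circ$ maps $(e,e')$ to $(ae,ae')$. A minimal gallery is determined by its type and its ends, so $g\in G(\Omega)$. The sets $G(\Omega)$ are thus non-empty, and they decrease as $\Omega$ grows. A point of their intersection lifts $a$. The kernel of $\widetilde A\to A'$ is the pointwise stabilizer of $A'c$ in $G^\circ$, which is compact.

Put $U=G^\circ_c$, and let $q_s+1$ be the common size of the $s$-panels. If a minimal gallery from $c$ to $c'$ has type $s_1\cdots s_l$, then $|U:U\cap G^\circ_{c'}|=q_{s_1}\cdots q_{s_l}$ \cite[Proposition 4]{BRW}. Let $g\in\widetilde A$ lift $a$, so that $g^kUg^{-k}=G^\circ_{a^kc}$. By part~1 of the lemma, \eqref{eq:moller} holds, and $U$ is tidy for $g$. Since all $q_s$ are at least $2$, the element $g$ normalizes $U$ if and only if $a=1$. Hence $\widetilde A/\widetilde A(1)\cong A'$.
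\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interval}]
The group $A$ is finitely generated \cite[II.7.6]{BH}, so we may assume that it is free abelian. By the Flat Torus Theorem \cite[II.7.1]{BH}, it acts as a lattice of translations on a flat $F\subseteq|W|_0$.

Walls are convex, and a geodesic which has a non-degenerate segment in a wall lies in that wall; see \cite[Lemmas 4.1 and 4.2]{CH} or \cite[Section 3]{BPR}. So each wall meets $F$ in an affine subspace, possibly empty. The family of walls is locally finite. We can therefore choose $p\in F$ lying only on those walls which contain $F$, and there are finitely many of these. Let $A'$ be the subgroup of $A$ preserving each half-space bounded by one of them, and let $c$ be a chamber containing $p$.

A wall containing $F$ has all of $A'c$ on one side. Any other wall avoids $A'p$, and has $ac$ on the same side as $ap$ for all $a\in A'$. Such a wall meets the line through the points $a^ip$, $i\in\Z$, at most once. Hence no wall separates $a^ic$ from $a^{i+1}c$ for two values of $i$. A gallery crossing no wall twice is minimal, and part~1 follows.

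For part~2 we may assume that $1\in\Omega$. Let $\mathcal M$ be the finite set of walls separating two chambers of $\Omega c$. Each of them meets $F$ in a hyperplane, whose two sides lie on opposite sides of the wall. Choose $b\in A'$ whose translation vector is parallel to none of these hyperplanes. For large $k$, every wall in $\mathcal M$ separates $e=b^{-k}c$ from $e'=b^kc$.

Suppose that a wall separates a chamber of $\Omega c$ from both $e$ and $e'$. Then it does not belong to $\mathcal M$, so it also separates $c$ from both $e$ and $e'$. This is impossible, since $c$ lies on a minimal gallery from $e$ to $e'$ by part~1. Gallery distance counts separating walls, so every chamber of $\Omega c$ lies on a minimal gallery from $e$ to $e'$.
\end{proof}

Thickness is needed in Theorem~B: the discrete group $W$ is Weyl-transitive on its Coxeter complex and has flat rank $0$.

\section{One-dimensional groups of arbitrary flat rank}\label{sec:examples}

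Fix a prime $p$, and let $P=\Q_p\rtimes\Z$, where $1\in\Z$ multiplies by $p$. This is a closed subgroup of $\mathrm{PGL}_2(\Q_p)$. It acts properly on the Bruhat--Tits tree $T$, and transitively on its vertices.

\subsection{A family of flat groups with free quotients}

Let $F_n$ be the free group on $t_1,\dots,t_n$. Put $L_n=\Q_p^n\rtimes F_n$, where $t_i$ multiplies the $i$-th coordinate by $p$ and fixes the others. Let $\varepsilon_i\colon L_n\to\Z$ be the exponent sum of $t_i$.

\begin{proof}[Proof of Theorem C]
The group $L_n$ is generated by the $t_i$ and $U=\Z_p^n$. For $g\in L_n$ we have $gUg^{-1}=\prod_ip^{\varepsilon_i(g)}\Z_p$, so \eqref{eq:moller} holds. Thus $L_n$ is a flat subgroup of itself, with $L_n(1)=\bigcap_i\ker\varepsilon_i$, and $\frk(L_n)=n$.

Give $L_n$ its word metric, so that the projection to $F_n$ is $1$-Lipschitz. Let $r,R>0$. An $r$-chain in the preimage of the $R$-ball about $1\in F_n$ stays within distance $R$ of an $(r+2R)$-chain in $\Q_p^n$. The latter lies in a coset of a compact subgroup depending only on $r+2R$. By homogeneity, the $r$-connected components of preimages of $R$-balls are uniformly bounded. Now $F_n$ is covered by two families of uniformly bounded sets, such that distinct members of one family are more than $r$ apart. The $r$-connected components of their preimages form a cover of $L_n$ of the same kind. So the asymptotic dimension of $L_n$ is at most $1$, and it equals $1$ because $L_n$ contains $F_n$ isometrically.

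Suppose that $L_n$ acts properly on a building with Weyl group $W$. By Theorem~A we have $\ark(W)\ge n$. If equality held, then part~(iii) and Lemma~\ref{lem:building} would show that $[t_1,t_2]\in L_n(1)$ has translation length $0$. Being semisimple, it would fix a point. But it generates an infinite discrete subgroup, contrary to properness. Hence $\ark(W)\ge n+1$.

Finally, $(v,w)\mapsto\bigl((v_i,\varepsilon_i(w))_i,w\bigr)$ embeds $L_n$ as a closed subgroup of $P^n\times F_n$. So $L_n$ acts properly on the product of $T^n$ with the Cayley tree of $F_n$. This is a building whose Weyl group $D_\infty^{n+1}$ has algebraic rank $n+1$.
\end{proof}

The same groups show that the flat rank can increase on passing to a closed subgroup. The bound for closed subgroups is therefore not a formal consequence of a bound for the full automorphism group.

\begin{example}\label{ex:monotone}
Let $F_n$ act on $\Q_p^2$ through an embedding as a discrete subgroup of $\mathrm{SL}_2(\Q_p)$. Put $V=\Q_p^n\times\Q_p^2$ and $M=V\rtimes F_n$, so that $L_n$ is a closed subgroup of $M$. No non-trivial element of $F_n$ preserves a compact open subgroup of $\Q_p^2$. Hence an element of $M$ normalizes a compact open subgroup if and only if it lies in $V$. For a flat subgroup $H$ of $M$, the abelian group $H/H(1)$ thus embeds in $F_n$, and is cyclic. So $\frk(M)=1$, whereas $\frk(L_n)=n$.
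\end{example}

\subsection{The hypotheses of Theorem A}

We end by showing that neither the passage to a limit nor the alternative between growth and semisimplicity can be omitted. As in the proof of Theorem~C, the group $P^n$ is a flat subgroup of itself, of flat rank $n$.

\begin{example}
The only non-empty $P$-invariant convex subset of $T$ is $T$ itself, and $T$ does not split as $\R\times Y$. So part~(i) of Theorem~A can fail for the original action.
\end{example}

\begin{example}
Let $X$ be the warped product $\R\times_{e^t}T^n$. Since $T^n$ is $\CAT0$, the space $X$ is $\CAT{-1}$ \cite[Theorem 1.1]{AlB}. So are its limits, and $\lrk(X)=1$. The ball of radius $R$ about a point $(0,x)$ projects into $[-R,R]$ and into the ball of radius $Re^R$ about $x$. Hence $X$ is proper, and the action of $P^n$ through the second factor is proper. Thus a group of flat rank $n$ acts properly on a proper $\CAT0$-space all of whose limits have rank at most~$1$.
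\end{example}

\end{document}
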